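\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[Maximal connectivity graph-codes of every order]
{Maximal connectivity graph-codes exist for every order,\\
and on almost all regular graphs of degree at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $m(H)$ be the largest number of spanning subgraphs of $H$ whose pairwise symmetric differences are all connected and spanning. A $d$-regular graph has $m(H)\le 2^d$, and Tian recently proved that for each $d\ge4$ infinitely many attain this bound. We strengthen this in two ways. First, for all $n>d\ge4$ with $nd$ even we construct a $d$-regular graph on exactly $n$ vertices with $m(H)=2^d$. This determines Alon's function $f(n,d)$ for all $d\ge4$. Second, for every $d\ge6$ we prove that $m(H)=2^d$ for almost all $d$-regular graphs, and for every $d$-regular expander of sufficiently large girth, however small its fixed expansion constant. Statements of this kind were known only for large $d$. Alon asked whether every Ramanujan graph of degree $d\ge4$ attains the bound. We observe that this fails for $d=4,5$, and show that for each $d\ge6$ it holds for almost all Ramanujan graphs and for all those of large girth.
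\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. A \emph{connectivity code} for a graph $H$ is a family of spanning subgraphs in which any two members have a connected spanning symmetric difference. We write $m(H)$ for the largest size of such a code. A code is \emph{linear} if it is a subspace of $\FF_2^{E(H)}$. Distinct codewords differ on every cut, so a cut with $c$ edges forces $m(H)\le2^c$. In particular $m(H)\le 2^d$ when $H$ is $d$-regular.

For $n>d$ with $nd$ even, Alon \cite{Alon} defined $f(n,d)$ as the maximum of $m(H)$ over $d$-regular graphs on $n$ vertices. Complete graphs show that $f(d+1,d)=2^d$ \cite{AGKMS}. Say that a graph has \emph{expansion $h$} if at least $h|Z|$ edges leave every set $Z$ of at most half of its vertices. Alon proved that $d$-regular graphs with expansion $C\log d$ satisfy $m(H)=2^d$, where $C$ is an absolute constant. As written, his proof requires $d\ge1000$. Small degrees were reached by Tian \cite{Tian}, who proved that for every $d\ge4$ infinitely many $d$-regular graphs have $m(H)=2^d$. The examples are $K_{d,d}$ and some of its cyclic lifts, of order $2dp$ for primes $p\ge 2^d$, and the smallest degrees rely on a computer check. This leaves open which orders occur and what happens for a typical graph, as well as the following question from \cite{Alon}, repeated in \cite{Tian}.

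\begin{question}[Alon]\label{q:ram}
Is $m(H)=2^d$ for every $d$-regular Ramanujan graph with $d\ge4$?
\end{question}

We first show that every possible order occurs.

\begin{theorem}\label{thm:order}
If $n>d\ge4$ and $nd$ is even, then some $d$-regular graph on $n$ vertices carries a linear connectivity code of dimension $d$. Thus $f(n,d)=2^d$.
\end{theorem}

The range of $d$ is best possible, since $f(n,3)\le4$ for $n>6$ \cite{Alon}. The construction is explicit and needs no computer. Its graphs contain triangles, so it also supplies the uniform non-bipartite construction asked for in \cite{Tian}.

Our second theorem shows that from degree six on, the graph need not be specially designed.

\begin{theorem}\label{thm:main}
For every $d\ge6$ and $h>0$ there is a $g$ with the following property. Let $H$ be a $d$-regular graph with expansion $h$ in which any two distinct cycles of length at most $g$ are at distance greater than $g$. Then $H$ carries a linear connectivity code of dimension $d$, so $m(H)=2^d$.
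\end{theorem}

\begin{corollary}\label{cor:random}
Fix $d\ge6$. Then $m(H)=2^d$ for
\begin{enumerate}
\item[(a)] a proportion $1-o(1)$ of the $d$-regular graphs on $n$ labelled vertices, as $n\to\infty$ with $nd$ even;
\item[(b)] a proportion $1-o(1)$ of the Ramanujan graphs among them;
\item[(c)] every $d$-regular Ramanujan graph whose girth exceeds a constant depending on $d$.
\end{enumerate}
\end{corollary}

Question~\ref{q:ram} as posed has a negative answer, for a simple reason.

\begin{proposition}\label{prop:counter}
There are a $4$-regular Ramanujan graph with $m(H)\le4$ and a $5$-regular Ramanujan graph with $m(H)\le16$.
\end{proposition}

Theorem~\ref{thm:order} is proved in Section~\ref{sec:order}. The proof of Theorem~\ref{thm:main} labels the edges by vectors, one coordinate at a time. It has three ingredients.

\begin{enumerate}
\item[(i)] \emph{Two-factors.} The first $k=\lfloor d/2\rfloor$ coordinates are, up to sparse changes, the indicators of $k$ disjoint $2$-factors. These group the edges at each vertex into $k$ pairs (Section~\ref{sec:factors}).
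\item[(ii)] \emph{A colouring of the pairs.} The cycle-plus-triangles theorem \cite{FS} assigns these pairs to $k$ further coordinates, so that the pairs of one coordinate are essentially disjoint. Each new codeword contains an edge from every pair of its coordinate, and this excludes small components (Section~\ref{sec:factors}).
\item[(iii)] \emph{From local to global.} A sparse set of changes to the new coordinate repairs the exceptional places and merges the large components (Section~\ref{sec:extend}).
\end{enumerate}

As in \cite{Alon}, we apply the local lemma to events indexed by connected sets. The last part of (iii) is a variant of the sprinkling argument for percolation on expanders; see \cite{ABS}. Section~\ref{sec:ram} treats random and Ramanujan graphs, and Section~\ref{sec:concluding} describes the cases we cannot settle.

\section{Vector labels and graphs of every order}\label{sec:order}

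A \emph{labelling of dimension $p$} is a map $\lambda\colon E(H)\to\FF_2^p$. A vector $a\in\FF_2^p$ \emph{selects} the spanning subgraph $E_a=\{e:a\cdot\lambda(e)=1\}$. Call $\lambda$ \emph{good} if $E_a$ is connected for all $a\ne0$. The graphs $E_a$ then form a linear connectivity code of dimension $p$ \cite[Lemma 2.1]{Alon}, and the labels at each vertex span $\FF_2^p$. We write $\be_i$ for the unit vectors and identify vectors with their supports.

Suppose that $H$ is $d$-regular and $\lambda$ is good of dimension $d$. The \emph{pattern} of $a$ at a vertex $v$ is the set of edges of $E_a$ at $v$. Every set of edges at $v$ is the pattern of exactly one $a$. Call $v$ \emph{replaceable} if there are patterns $S_2\subset S_1\subset S_0$ at $v$, of sizes $d-2$, $d-1$ and $d$, such that $E_a-v$ is connected for the three corresponding vectors $a$.

\begin{lemma}\label{lem:step}
Let $d\ge4$. If some $d$-regular graph of order $n$ has a good labelling of dimension $d$ with a replaceable vertex, then so does one of order $n+d-1$.
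\end{lemma}

\begin{proof}
First label the complete graph $K_d$ on $\{0,\dots,d-1\}$ in dimension $d-1$. For $x,y\ge1$ give $0x$ the label $\be_x$ and $xy$ the label $\be_x+\be_y$, except that $12$ receives $\be_1+\be_2+\be_3$. This labelling is good. Indeed, a nonempty $T$ joins its own elements to $0$, and it joins each nonzero $x\notin T$ to $3$ if $3\in T$, and to all of $T$ otherwise. The vector $T_1=\{1,\dots,d-1\}$ selects the edge $12$ and all edges at $0$. The vector $T_2=T_1\setminus\{3\}$ selects a spanning star of $K_d-0$ and all edges at $0$ except $03$.

Let $v$ be replaceable in $H$, and let $a_i$ have pattern $S_i$. Replace $v$ by $K_d$, attaching the old edges to distinct vertices, with an edge of $S_2$ going to $0$ and the edge of $S_0\setminus S_1$ going to $1$. The vectors $a_0,a_1,a_2$ are independent, so there is a linear map $\psi\colon\FF_2^d\to\FF_2^{d-1}$ with kernel $\{0,a_0\}$, $\psi(a_1)=T_1$ and $\psi(a_2)=T_2$. Label the new edges so that $a$ selects those which $\psi(a)$ selects above.

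If $a\notin\{0,a_0\}$, the selected part of $K_d$ is connected, and contracting it gives the old $E_a$. For $a_0$, every new vertex is joined to the connected graph $E_{a_0}-v$. So the labelling is good.

The patterns of $a_1$, $a_2$ and $a_2+a_0$ at $0$ are nested, of sizes $d$, $d-1$ and $d-2$. Delete the vertex $0$. For $a_1$, the vertices $2,\dots,d-1$ are joined to $E_{a_1}-v$, and $1$ is joined to $2$. For $a_2$, the star is joined to $E_{a_2}-v$, because $|S_2|\ge2$. For $a_2+a_0$, the old edge at $0$ is not selected, and contracting the star gives the old $E_{a_2+a_0}$. Hence $0$ is replaceable.
\end{proof}

\begin{lemma}\label{lem:base}
Let $d\ge4$ and $d+1\le n\le2d-1$, with $nd$ even. Some $d$-regular graph of order $n$ has a good labelling of dimension $d$ with a replaceable vertex.
\end{lemma}

\begin{proof}
Write $n=d+1+r$, so that $0\le r\le d-2$ and $rd$ is even. Start with $X=\{1,\dots,d\}$ and a vertex $o$ joined to each $x\in X$ by an edge labelled $\be_x$. A nonempty $S\subseteq X$ joins $o$ to the elements of $S$.

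\smallskip
\noindent\emph{The case $r=0$.} Label each edge $xy$ inside $X$ by $\be_x+\be_y$. Then add $\be_3$ to the labels of the edges $1x$ with $x\in X\setminus\{1,3\}$, and add $\be_4$ to the label of $23$. Let $x\in X\setminus S$. If $3\in S$, then $x$ is joined to $3$, unless $x=2$ and $4\in S$, when it is joined to $4$. If $3\notin S$, then $x$ is joined to $4$ when $4\in S$, and to all of $S$ otherwise. So the labelling is good.

For $S=X$, the graph $E_S-o$ consists of $23$ and the edges $1x$ with $x\ne3$. For $S=X\setminus\{4\}$ it contains $12$ and the edges $4x$ with $x\ne1$. For $S=X\setminus\{3,4\}$ it is complete bipartite. Thus $o$ is replaceable.

\smallskip
\noindent\emph{The case $r\ge1$.} By Walecki's decomposition, we can remove from the complete graph on $X$ a family of $\lfloor r/2\rfloor$ edge-disjoint Hamilton cycles, and also a perfect matching if $r$ is odd. The remaining graph $J$ is regular of degree $d-1-r\ge1$. The two orientations of each cycle, together with the matching if there is one, give $r$ permutations of $X$. Call one of them $\tau$, taking the matching when $r$ is odd. The others are cyclic.

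Put $J$ on $X$, with labels $\be_x+\be_y$. For each of the $r$ permutations $\pi$ add a vertex $w_\pi$ adjacent to all of $X$. The result is $d$-regular of order $n$.

For $\pi\ne\tau$, choose an ordered edge $(x_0,y_0)$ of $J$ with $y_0=\pi^jx_0$ and $j>0$ as small as possible. Label $w_\pi x$ by $\be_x+\be_{\pi x}$, adding $\be_{y_0}$ when $x=x_0$. For $\tau$, put $C_1=\{1,2,3\}$ and $C_y=\{y,y+1\}$ for $2\le y\le d$, with $d+1$ read as $1$. These sets form a basis of $\FF_2^X$. Label the edges at $w_\tau$ so that the vector $\{\tau y\}$ joins $w_\tau$ exactly to $C_y$.

Fix $S\ne\emptyset$, and let $W$ be the component of $o$ in $E_S-w_\tau$. We claim that $w_\pi\in W$ for $\pi\ne\tau$. If $S=X$, then $w_\pi$ is joined to $x_0$. Otherwise $w_\pi$ is joined to the last vertex of some maximal $\pi$-arc of $S$, unless $S$ is a single arc that ends at $x_0$ and contains $y_0$. In that case $w_\pi$ is joined to the vertex $x$ just before the arc. All of $X\setminus S$ lies strictly between $x_0$ and $y_0$. By the minimality of $j$, the $J$-neighbours of $x$ lie in $S$, so $x\in W$. This proves the claim.

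Suppose now that $x\in X\setminus W$. Then $S$ contains neither $x$ nor a $J$-neighbour of $x$, and by the claim it contains no $\pi x$ with $\pi\ne\tau$. Hence $S=\{\tau x\}$. So if $|S|\ge2$, then $E_S-w_\tau$ is connected, and $w_\tau$ has a neighbour in it. If $S=\{\tau y\}$, only $y$ can be missing from $W$, and $w_\tau$ is joined to $y$ and to another vertex. The labelling is therefore good. Finally, the patterns $X$, $X\setminus\{3\}$ and $X\setminus\{1,3\}$ at $w_\tau$ contain both $2$ and $4$. None of them is a set $C_y$, so $w_\tau$ is replaceable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Write $n=n_0+i(d-1)$ with $d+1\le n_0\le2d-1$ and $i\ge0$. Then $n_0d$ is even. Apply Lemma~\ref{lem:base} once and Lemma~\ref{lem:step} $i$ times.
\end{proof}

\section{Isolated sets and probabilistic tools}\label{sec:tools}

From now on all walks are non-backtracking. We write $N_j(D)$ for the set of vertices within distance $j$ of $D$. A vertex set $D$ of a graph $G$ is \emph{$t$-isolated} if
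\begin{itemize}
\item every component of $G[D]$ contains at most one cycle;
\item every cycle of $G$ of length at most $t$ lies in $D$;
\item every walk of length at most $t$ with both ends in $D$ stays in $D$.
\end{itemize}
For $2j<t$, the graph $G[N_j(D)]$ then consists of $G[D]$ with trees hanging from it. All exceptional vertices in our construction will be kept inside an isolated set.

\begin{lemma}\label{lem:iso}
Let $D$ be $t$-isolated in a graph $G$ of minimum degree at least $2$.
\begin{enumerate}
\item[(a)] If $2j<t$, adding to $D$ any shortest paths to $D$ of length at most $j$ gives a $(t-2j)$-isolated set with no new cycles. This applies to $N_j(D)$.
\item[(b)] If $t\ge3s\ge3$ and the vertices of $P$ are at pairwise distance greater than $3s$, then $D\cup P$ lies in an $s$-isolated set with no new cycles.
\item[(c)] If $G$ has expansion $h$ and $t\ge4/h+4$, then $G-D$ has expansion $h/4$.
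\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider a walk of length at most $t-2j$ that leaves the new set and returns, or an extra edge inside that set. Extending it along the added paths gives a walk of length at most $t$ that leaves $D$ and returns, which is impossible.

(b) Apply (a) to the vertices of $P$ within distance $s$ of $D$. The other vertices of $P$ are at distance greater than $s$ from the resulting set and from each other, so they can be added as single points.

(c) Let $Z$ contain at most half the vertices of $G-D$. For each edge from $D$ to $Z$, take a path with $\lceil2/h\rceil$ vertices that starts at its end in $Z$ and moves away from $D$. These paths are disjoint, so at most $h|Z|/2$ of them lie inside $Z$. Each of the others contains one of the $c$ edges of $G-D$ leaving $Z$. Thus $h|Z|\le2c+h|Z|/2$.
\end{proof}

\begin{lemma}[Local lemma]\label{lem:lll}
Consider finitely many events, each determined by some of a finite family of independent variables. In either of the following cases, with positive probability none of the events occurs.
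\begin{enumerate}
\item[(a)] For some $0<\eta\le1/2$ and every variable, $\sum_A\Pr(A)\exp(2\eta n_A)\le\eta$. Here the sum is over the events involving that variable, and $n_A$ is the number of variables of $A$.
\item[(b)] The variables are indexed by the vertices of a graph of maximum degree less than $\Lambda$, where $\Lambda\ge2$. There is one event $A_S$ for each nonempty connected set $S$. It is determined by the variables on $S$ and its neighbours, and $\Pr(A_S)\le(4\Lambda)^{-3|S|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use the asymmetric local lemma \cite[Chapter 5]{AS} with weights $\Pr(A)\exp(2\eta n_A)$, and the bound $1-x\ge\exp(-2x)$ for $0\le x\le1/2$. For (b), take $\eta=1/\Lambda$ in (a). A vertex lies in at most $(\mathrm e\Lambda)^j$ connected sets of size $j$, so the sum is at most $\Lambda\sum_{j\ge1}(\mathrm e^3/(64\Lambda^2))^j\le1/\Lambda$.
\end{proof}

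We also use Haxell's theorem \cite{Haxell}: in a graph of maximum degree at most $\Lambda$, any disjoint vertex sets of size at least $2\Lambda$ have an independent transversal. So in a graph of bounded degree, sufficiently large disjoint sets have representatives that are as far apart as we wish.

\section{Adding one coordinate}\label{sec:extend}

Fix $d\ge6$ and $h>0$, and put $\Delta=2d$. A \emph{frame} is a graph $G$ with expansion $h$ and all degrees in $\{d,2d-2\}$, together with a grouping of the edges at each vertex into \emph{pairs}. At most one edge is left over at each vertex, and every edge is paired at both ends or at neither. Each vertex thus has at least three pairs, and following the pairs splits the paired edges into closed trails. The two edges of a pair are \emph{partners} at that vertex.

\begin{proposition}\label{prop:extend}
For every $s\ge1$ there is a $t=t(d,h,s)$ with the following property. Let $G$ be a frame with a good labelling $\lambda$ of dimension $p\le d-1$. Let $D$ be a $t$-isolated set, and let $\sigma$ be a function from the pairs to $\FF_2$. Assume the following.
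\begin{enumerate}
\item[(A)] Paired edges have nonzero labels. If $p=d-1$, then all labels are nonzero, and $\lambda$ is not constant on any cycle of $G[D]$.
\item[(B)] There are pairwise disjoint edge sets $Q_v$, $v\notin D$. Each $Q_v$ is a union of pairs at $v$ whose $\sigma$-values sum to $1$, and the labels on $Q_v$ sum to $0$.
\end{enumerate}
Then there are $z\colon E(G)\to\FF_2$ and an $s$-isolated set $D'\supseteq D$ such that the labelling $(\lambda,z)$ is good, and $z$ is not constant on any cycle of $G[D']$. Moreover, at each vertex outside $D'$, the function $z$ sums to $\sigma(q)$ on every pair $q$ and vanishes on the unpaired edge, if there is one.
\end{proposition}

The proof takes the rest of this section. Given $z$ and $a\in\FF_2^p$, call an edge \emph{present} if $a\cdot\lambda(e)+z(e)=1$, and let $G_a(z)$ be the spanning subgraph of present edges. We must make all $2^p$ of these graphs connected.

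Choose constants $L,K,r,b,u,t$ in this order, each sufficiently large in terms of $d,h,s$ and the earlier ones. We ignore rounding. Put
\[
D_1=N_{2r}(D),\qquad D_2=N_{4r}(D),\qquad U=V(G)\setminus N_{44r}(D).
\]
The local arguments below involve only distances much smaller than $t$, so outside $D$ they take place in a tree.

A path of paired edges is \emph{switching} if no two consecutive edges form a pair. The \emph{parity condition} at $v\notin D$ says that $z$ sums to $1$ on $Q_v$. It implies that $Q_v$ contains a present edge for every $a$. Following such an edge from each vertex in turn gives a \emph{pointer walk}. The sets $Q_v$ are disjoint unions of pairs, so a pointer walk does not backtrack and is switching. It can be continued as long as the parity condition holds.

\subsection{A random starting point}

For a function $z_0$ and a vector $a$, call a directed edge $vw$ \emph{rich} if it lies in $G_a(z_0)$ and the component of $w$ in $G_a(z_0)-vw$ has at least $K$ vertices. A \emph{port} is a switching path of length $r+1$ whose last edge is rich. Its other edges need not be present.

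\begin{lemma}\label{lem:start}
There are a set $P$ of vertices at pairwise distance greater than $3s$ and a function $z_0$ with the following properties. The function vanishes on unpaired edges, sums to $\sigma$ on all pairs at vertices outside $D_1\cup P$, and satisfies the parity condition outside $D_1$. Moreover, for every $a$:
\begin{enumerate}
\item[(i)] if $W\not\subseteq D_1$ is connected in $G_a(z_0)$ and $K\le|W|\le\Delta K^2$, then at least three present edges leave $W$;
\item[(ii)] every directed paired edge not inside $D_1$ is the first edge of a port.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed trail with fewer than $L$ edges contains a cycle of $G[D]$, so it lies in $N_L(D)$. Put $z_0=0$ on these trails and on the unpaired edges. Split every other trail into blocks of between $L$ and $2L$ consecutive pairs. Of two consecutive pairs, at most one is part of a set $Q_v$. By Haxell's theorem we can choose in each block a pair that is not, so that the vertices of the chosen pairs are more than $3s$ apart. Let $P$ be the set of these vertices.

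Cutting the trails at the chosen pairs leaves \emph{segments} with at most $5L$ vertices. On each segment, exactly two functions agree with $\sigma$ on all inner pairs, and they are complementary. Choose one uniformly, independently for each segment. It remains to obtain (i) and (ii). We use Lemma~\ref{lem:lll}(a) with $\eta=K^{-2}$.

Explore $G_a(z_0)$ outward from a vertex. At each new vertex, at least two pairs do not contain the entering edge; call them \emph{fresh}. A segment met earlier can reach this vertex only along the entering edge. So the segments through different fresh pairs are distinct and not yet exposed. Given the past, each edge of a fresh pair is present with probability $1/2$.

\smallskip
\noindent\emph{Failures of \textup{(i)}.} Take one event for each $a$ and $W$. It involves at most $\Delta|W|$ segments. A failing set of size $w$ through a given vertex is found by exploring from that vertex and ignoring at most two of the first $w+1$ present edges met. There are at most $(w+2)^2$ ways to specify the positions to ignore. For each, the exploration must meet $2w$ fresh pairs holding at most $w+1$ present edges. By Azuma's inequality this has probability at most $\exp(-(w-1)^2/(4w))$. The contribution to the sum for one segment is therefore at most
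\[
2^d\cdot5L\sum_{w\ge K}(w+2)^2\exp\Bigl(-\frac{(w-1)^2}{4w}+\frac{2\Delta w}{K^2}\Bigr)\le\frac\eta2 .
\]

\smallskip
\noindent\emph{Failures of \textup{(ii)}.} Fix $2^r$ switching paths of length $r$ that start with the given edge. For each, consider the set of vertices reached by its present switching continuations. These $2^r$ explorations are independent.

For every $j\le\Delta K$, the probability that there is no such continuation of length $j$ is at most $1/2$. This follows by induction on $j$. A fresh pair has no present edge and two present edges with equal probability, so it fails with probability at most $(1+1/4)/2=5/8$. Two fresh pairs both fail with probability at most $25/64$.

If one of the sets has more than $\Delta K$ vertices, we obtain a port. The opposite event has probability at most $2^{-2^r}$. Split it into disjoint events according to the sets reached. Each of these involves at most $2^r\Delta^2K$ segments. The contribution for one segment is at most
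\[
2^d\cdot5L\,\Delta^{2r}\,2^{-2^r}\exp\bigl(2^{r+1}\Delta^2/K\bigr)\le\frac\eta2. \qedhere
\]
\end{proof}

We fix this $z_0$; richness always refers to it. Property (i) has the following consequence.

\smallskip
\noindent(R) \emph{Outside $D_1$, every rich edge can be continued by a rich edge. On every walk of $K$ rich edges outside $D_1$, some edge has two rich continuations.}
\smallskip

Indeed, a present edge that is not rich leads to a pendant branch with fewer than $K$ vertices. If the first statement failed, the head of the edge and its pendant branches would violate (i). If the second failed, the $K$ heads and their pendant branches would violate (i).

\subsection{Repairing the exceptional set}

\begin{lemma}\label{lem:repair}
There is a function $z_1$ that differs from $z_0$ only on edges inside $D_2$, satisfies the parity condition outside $D_1$, and is not constant on any cycle of $G[D]$. For every $a$, each vertex of $D_1$ is joined in $G_a(z_1)[D_1]$ to the start of a present path of length $20r$ that moves away from $D_1$ at every step.
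\end{lemma}

\begin{proof}
The \emph{centre} of a component of $G[D_1]$ is its cycle, or an arbitrary vertex if it has no cycle. Direct all other edges in $N_{20r}(D_1)$ away from the centres.

On each central cycle choose a nonconstant $z_1$. If $\lambda$ is not constant on the cycle, do this so that consecutive edges with equal labels receive different values. We now choose $z_1$ on the other edges, working outward. Each directed edge $e$ receives a set $X_e$ of \emph{demands}. These are vectors $a$ for which $e$ is present, and for which we undertake to continue $e$ by a present outward path. We maintain
\begin{equation}\label{eq:demand}
|X_e|<2^{d-2}\qquad\text{if $p=d-1$.}
\end{equation}
For a paired edge the same bound holds when $p<d-1$, because its label is nonzero.

Let $w$ have $c$ outgoing edges. Recording which of them are present gives an affine map $\pi_w\colon\FF_2^p\to\FF_2^c$. Choosing $z_1$ on these edges translates this map arbitrarily. Put $Y_w=\pi_w^{-1}(0)$.

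\smallskip
\noindent\emph{Vertices $w\in D_1$.} If $\pi_w$ is not onto, arrange that $Y_w=\emptyset$. Otherwise $c\le p\le d-1$, so $w$ has degree $d$ and one of two cases occurs.

Suppose that $w$ is not central. Then $c=p=d-1$ and $\pi_w$ is a bijection. The incoming edge $e$ is present for $2^{d-2}$ vectors. By \eqref{eq:demand} we can let $Y_w$ consist of one of these that is not in $X_e$.

Suppose that $w$ is on a central cycle. Then $c=d-2$, and $Y_w$ can be any of $2^{d-2}\ge16$ fibres of size at most $2$. Call $a$ bad if both cycle edges at $w$ are absent. If $p=d-2$, at most half of all vectors are bad, since one of these two edges is paired. If $p=d-1$, at most a quarter are bad, by (A) and our choice on the cycle. In both cases at least eight fibres contain no bad vector. Choose one that is disjoint from the sets $Y$ already chosen at the two neighbours on the cycle.

In all cases, a vector in $Y_w$ joins $w$ to a neighbour $w'\in D_1$ for which it is not in $Y_{w'}$. Also, no demand arriving at $w$ lies in $Y_w$. Make each $a\notin Y_w$ a demand on one present outgoing edge.

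To keep \eqref{eq:demand}, suppose that $p=d-1$. The labels at $w$ span and at most two edges at $w$ are not outgoing, so the fibres of $\pi_w$ have size at most $4$. Each outgoing edge $f$ is therefore present together with another outgoing edge for at least $2^{d-2}-4\ge2d-2$ vectors. Choose distinct such vectors $a_f$, and place $a_f$ on an edge other than $f$.

\smallskip
\noindent\emph{Vertices $w\notin D_1$.} Let $e$ be the incoming edge. Outgoing edges keep their $z_0$-values and get no demands unless stated otherwise. There are four cases.

If $e\notin Q_w$, change nothing beyond $w$. The parity condition holds at $w$, and pointer walks from $w$ move outward. They meet all demands on $e$.

If $e\in Q_w$ and $X_e=\emptyset$, set the value on the partner of $e$ so that the parity condition holds. At the far end of this partner the first case applies.

If $e\in Q_w$ and $|X_e|\ge2$, then $\lambda(e)$ is a sum of outgoing labels. So the outgoing labels span and $\pi_w$ is injective. The parity condition allows $2^{c-1}\ge2^{d-2}>|X_e|$ choices on the outgoing edges, and each $a\in X_e$ lies in $Y_w$ for at most one of them. Choose one with $X_e\cap Y_w=\emptyset$. The vectors $\pi_w(a)$, $a\in X_e$, are distinct and nonzero. Hence the demands can be distributed over present outgoing edges so that each edge receives fewer than $|X_e|$.

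If $e\in Q_w$ and $X_e=\{a\}$, choose a port for $a$ starting with $e$, unless this demand is already following one. Restore the parity condition using the partner of $e$. Make the next edge of the port present, and pass the demand to it; this edge is not the partner of $e$. If it is the last edge of the port, it is already present. We then change nothing beyond it, and (R) meets the demand.

Demands can split for at most $2^d$ steps, and then follow a port for at most $r+1$ steps. So all changes lie within distance $2r$ of $D_1$.
\end{proof}

\subsection{Merging the components}

A \emph{flip} at $x\in U$ is a function $E(G)\to\FF_2$ that is supported on edges inside $N_{r+2}(x)$ and sums to $0$ on every $Q_v$. Independently for each $x\in U$, choose $\xi_x$ uniformly from the flips at $x$ together with two extra symbols $\circ$ and $*$. Call $x$ \emph{active} if $\xi_x$ is a flip and $\xi_y=\circ$ for all other $y\in U\cap N_b(x)$. Put
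\[
z=z_1+\sum_{x\text{ active}}\xi_x,\qquad O=D_2\cup\bigcup_{x\text{ active}}N_{r+2}(x).
\]
Active vertices are more than $b$ apart, and $O$ is $30r$-isolated. The function $z$ satisfies the parity condition outside $D_1$, and equals $z_0$ on every edge not inside $O$. A rich edge is \emph{safe} if its head is at distance greater than $K$ from $O$.

\begin{lemma}\label{lem:growth}
The following hold for every choice of the $\xi_x$ and every $a$.
\begin{enumerate}
\item[(a)] If $e$ is safe and $b/4\le j\le t/4$, then the walks of at most $j$ rich edges that start with $e$ and avoid $O$ reach at least $2^{j/(5K)}$ vertices of $U$.
\item[(b)] From each vertex of $U$, a safe edge can be reached within $10r$ steps in $G_a(z)-D_2$.
\item[(c)] Every vertex is joined to $U$ in $G_a(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (R), within $K$ steps we reach a vertex $y\notin O$ with two rich continuations. Since $O$ is isolated, one of them starts no walk of length at most $5K$ that meets $O$. Follow rich edges for $3K$ steps in that direction. By (R) we reach at least two different rich edges, and these are safe. Repeating this, we reach a connected set of at least $2^{j/(4K)-2}$ vertices outside $O$. The components of $G-D_2-U$ have at most $\Delta^{40r}$ vertices. So a proportion at least $\Delta^{-40r-2}$ of this set lies in $U$, which suffices because $b$ is large.

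(b) Consider any present walk of length $10r$ that avoids $D_2$. It meets the $20r$-isolated set $N_K(O)$ in at most one interval, which has at most $5r$ vertices. So it has $K+1$ consecutive vertices outside $N_K(O)$, and the first edge between them is safe. Apply this to a pointer walk.

(c) The graph $G-D_1-U$ is a forest, so a pointer walk starting there reaches $U$ or $D_1$. The paths given by Lemma~\ref{lem:repair} are not affected by the flips. By the proof of (b) they contain safe edges, and (a) applies.
\end{proof}

It remains to connect the vertices of $U$ to each other. Give all vertices independent uniform weights in $[0,1]$. A \emph{root} is a vertex $x\in U$ with the largest weight in $N_u(x)$, so roots are more than $u$ apart. Put $R=Cu$, where $C$ is large in terms of $d$ and $K$.

Let $A(a,e)$ be the event that $e$ is safe, but no walk of at most $R$ rich edges that starts with $e$ and avoids $O$ ends at a root. Condition on $\xi$. Lemma~\ref{lem:growth}(a) gives $2^{R/(5K)}\Delta^{-2u-1}$ reachable vertices of $U$ with disjoint $u$-neighbourhoods. Each is a root with probability at least $\Delta^{-u-1}$. Hence
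\begin{equation}\label{eq:A}
\Pr A(a,e)\le\exp(-2^u).
\end{equation}

Let $S$ be a nonempty vertex set. An \emph{exit} from $S$ is a path in $G-D_2$, of length at most $3R$, from $S$ to a root outside $S$. Call $x\in U$ \emph{pivotal} for $a$ and $S$ if there are a flip $\varphi_x$ at $x$ and an exit $P_x$ that meets $N_1(x)$, avoids $O$, and lies in $G_a(z_1+\varphi_x)$. Let $B(a,S)$ be the event that $G_a(z)$ contains no exit from $S$, although at least $2^{u/(20K)}|S|$ vertices are pivotal.

\begin{lemma}\label{lem:switch}
$\Pr B(a,S)\le\exp\bigl(-2^{u/(30K)}|S|\bigr)$.
\end{lemma}

\begin{proof}
Condition on the weights. The constants $C_1,C_2$ below do not depend on $u$. Let $\xi\in B(a,S)$, and fix $\varphi_x$ and $P_x$ for each pivotal $x$. At most $C_1R$ vertices lie within distance $5b$ of any one $P_x$. By Tur\'an's theorem there is a set $I$ of $N=\lceil2^{u/(20K)}|S|/(3C_1R)\rceil$ pivotal vertices, none of which is within distance $5b$ of the path of another.

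For $J\subseteq I$, form $\xi^J$ by doing the following at each $x\in J$. Set $\xi_x=\varphi_x$, and set the other variables in $N_b(x)$ to $\circ$. In $N_{2b}(x)\setminus N_b(x)$, replace every value other than $\circ$ by $*$. These operations have disjoint supports. They activate the vertices of $J$, activate no other vertex, and change $z$ only within distance $3b$ of $J$. In particular, $P_x$ is present under $\xi^J$ for every $x\in J$.

We claim that any one outcome equals $\xi^J$ for at most $(C_2R)^j$ pairs $(\xi,J)$ with $|J|=j$. If $J\ne\emptyset$, take the first present exit in some fixed order. It was not present under $\xi$, so it passes within distance $3b$ of some $x\in J$. There are at most $C_2R$ ways to name $x$ and the old values on $N_{2b}(x)$. Restoring them gives $\xi^{J\setminus\{x\}}$, and repeating this proves the claim.

Since $\xi$ is uniform, $\binom Nj\Pr B(a,S)\le(C_2R)^j$. With $j=\lfloor N/(3C_2R)\rfloor$ we get $\Pr B(a,S)\le3^{-j}$. As $R=Cu$ and $u$ is large, the lemma follows.
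\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
Let $\Gamma$ join the vertices at distance at most $10R$ in $G$. Its degrees are less than $\Lambda=\Delta^{10R+1}$, which is only exponential in $u$. For each set $S$ that is connected in $\Gamma$, take the union of the events $B(a,S)$. When $S$ is a single vertex, include also the events $A(a,e)$ for the edges with that head. By \eqref{eq:A} and Lemma~\ref{lem:switch}, Lemma~\ref{lem:lll}(b) applies. Fix an outcome in which none of these events occurs.

Suppose that $G_a(z)$ is disconnected. By Lemma~\ref{lem:growth}(c), some component $W$ of $G_a(z)-D_2$ meets $U$ in a set $Z$ with $0<|Z|\le|U|/2$. Let $S$ be the set of roots in $Z$. No exit from $S$ is present. Every vertex of $Z$ is within distance $10r+R$ of $S$, and a path in $W$ has at most $80r$ consecutive vertices outside $U$. So $S$ is nonempty and connected in $\Gamma$. We obtain a contradiction by finding many pivotal vertices.

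\smallskip
\noindent\emph{Counting boundary vertices.} By Lemma~\ref{lem:growth}, each vertex of $Z$ has at least $2^{j/(5K)}$ vertices of $Z$ within distance $10r+j$, for $b/4\le j\le t/4$. Taking $j=u/3$ gives $|Z|\ge2^{u/(15K)}|S|$. Taking $j=b/4$ shows that at most $2^{-b/(20K)}|Z|$ active vertices lie within distance $10r$ of $Z$. By Lemma~\ref{lem:iso}(c), at least $h|Z|/(4\Delta)$ vertices of $Z$ have a neighbour in $U\setminus Z$. Since $b$ and $u$ are large, at least
\[
\frac{h|Z|}{8\Delta}\ge2^{u/(20K)}|S|
\]
of them are at distance greater than $10r$ from every active vertex. Let $x$ be one of these, with a neighbour $y\in U\setminus Z$. We show that $x$ is pivotal.

\smallskip
\noindent\emph{Building an exit.} For each paired edge leaving $x$, and each paired edge leaving $y$, choose a port starting with it. The last edge of this port is safe, so the port extends by rich edges to a root while avoiding $O$. Call the resulting walk \emph{inner} if this root is in $S$, and \emph{outer} otherwise.

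The first $r+1$ edges of a pointer walk from $x$ or $y$ form a port all of whose edges are present. We include one such port at $x$ and one at $y$ among our choices. Then some walk from $x$ is inner and some walk from $y$ is outer.

If both kinds occur at $x$, then an inner and an outer walk start in different pairs at $x$, and we join them. We do the same if both kinds occur at $y$. Otherwise all walks from $x$ are inner and all walks from $y$ are outer. We then take one of each, starting in pairs that do not contain $xy$, and join them through $xy$. In every case we get a walk of length at most $3R$ that avoids $O$. It is therefore a path, and an exit $P_x$ from $S$.

Any edge $f$ of $P_x$ that is absent from $G_a(z_1)$ is $xy$ or one of the first $r$ edges of a port. So no partner of $f$ lies on $P_x$. Change the value on each such $f$, and if $f\in Q_v$, change it also on the partner of $f$ at $v$. This is a flip at $x$ that makes $P_x$ present. Hence $x$ is pivotal and $B(a,S)$ occurs, a contradiction. So $(\lambda,z)$ is good.

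\smallskip
\noindent\emph{The set $D'$.} Add the active vertices to $D_2$ by Lemma~\ref{lem:iso}(b), and take the $(r+2)$-neighbourhood. This gives a $3s$-isolated set containing $O$. Adding $P$ by Lemma~\ref{lem:iso}(b) gives an $s$-isolated set $D'$ with the same cycles as $D$. On these cycles $z=z_1$, and at vertices outside $D'$ we have $z=z_0$. The remaining assertions follow from Lemmas~\ref{lem:start} and~\ref{lem:repair}.
\end{proof}

\section{Two-factors and the cycle-plus-triangles theorem}\label{sec:factors}

Let $H$ be as in Theorem~\ref{thm:main}, with $g\ge d/h$, and put $k=\lfloor d/2\rfloor\ge3$. A set $Z$ with $2\le|Z|\le g$ spans at most $|Z|$ edges, so at least $(d-2)|Z|\ge d$ edges leave it. Together with the expansion, this shows that $H$ is $d$-edge-connected. If $d$ is odd, Tutte's theorem therefore gives a perfect matching $M$. If $d$ is even, put $M=\emptyset$. By Petersen's theorem, $H-M$ splits into $2$-factors $F_1,\dots,F_k$. Pairing the two edges of each $F_i$ at every vertex makes $H$ a frame.

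\begin{lemma}\label{lem:first}
Let $s\ge1$. If $g$ is large enough, there are an $s$-isolated set $D$ and a good labelling of dimension $k$ that is nonzero on all paired edges. Except on edges inside $D$, it equals $\be_i$ on $F_i$ and $0$ on $M$.
\end{lemma}

\begin{proof}
Call a cycle short if its length is at most $g$. Short cycles are induced, and their union $D_0$ is $\lfloor g/2\rfloor$-isolated. Start with the labels $\be_i$ on $F_i$ and $0$ on $M$. For each short cycle $Z$ of each $F_i$, choose a pair $\{e_Z,e_Z'\}$ of another factor at a vertex of $Z$. Add $\be_i$ to the label of $e_Z$, and declare $e_Z$ \emph{reserved}.

We treat the nonzero vectors $a\in\FF_2^k$ one at a time, in increasing order of the position $i$ of their last nonzero coordinate. Before each step, all altered edges are reserved, and the reserved edges are more than $t_0$ apart, where $t_0\le g-2$. We show that the same holds afterwards with any prescribed $t_1\ge1$ in place of $t_0$, provided $t_0$ is large enough.

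Let $J$ consist of the unreserved edges of $F_i$ and, for each short cycle $Z$ of $F_i$, the one edge of $\{e_Z,e'_Z\}$ that $a$ selects. Then $J\subseteq E_a$, and every component of $J$ has at least $t_0$ vertices. Take $K$ large in terms of $d,h,t_1$, and assume $t_0\ge10dK$. By repeatedly removing pendant subtrees from a spanning forest of $J$, partition $V(H)$ into $J$-connected \emph{pieces} of size between $K$ and $2dK$.

Give the edges independent uniform weights. Choose an edge if it is more than $t_1$ away from all reserved edges and has the largest weight within distance $t_1$. Consider a union of $j$ pieces containing at most half the vertices. At least $hKj$ edges leave it, and each piece is within distance $t_1+1$ of at most one reserved edge. Among the leaving edges far from the reserved ones, a fixed proportion have disjoint $t_1$-neighbourhoods. So the probability that no chosen edge leaves the union is at most $\exp(-cKj)$, where $c=c(d,h,t_1)>0$.

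Assign each weight to a piece meeting its edge, and call two pieces adjacent if they are within distance $t_1+2$. This graph has maximum degree $O_{d,t_1}(K)$. By Lemma~\ref{lem:lll}(b), we may assume that a chosen edge leaves every connected union of pieces with at most half the vertices. Then $J$ and the chosen edges form a connected graph. Add $\be_i$ to the label of every chosen edge that $a$ does not select, and reserve all chosen edges.

This step alters no edge of $F_i$, so paired edges keep nonzero labels. Later steps with the same $i$ alter neither $J$ nor the chosen edges. Later steps with larger $i$ do not affect $E_a$. The final labelling is therefore good. To obtain $D$, add one end of each reserved edge to $D_0$ by Lemma~\ref{lem:iso}(b), and take the $1$-neighbourhood.
\end{proof}

The theorem of Fleischner and Stiebitz \cite{FS} states that if the vertices of a cycle are partitioned into triples, then the cycle has a proper $3$-colouring in which every triple receives all three colours. The same then holds for a disjoint union of paths, since it can be completed to a cycle.

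\begin{lemma}\label{lem:colour}
Choose one \emph{break edge} on each cycle of each $F_i$. The pairs can be coloured with $1,\dots,k$ so that every vertex has one pair of each colour, and two pairs of the same colour can share only a break edge.
\end{lemma}

\begin{proof}
Join two pairs if they share an edge that is not a break edge. This gives a disjoint union of paths, partitioned into classes of size $k$ by the vertices of $H$. For $k=3$, apply the theorem. For $k>3$ we use a standard reduction (see \cite{Fellows}). Applying the theorem to three members of each class gives an independent transversal. Give it the colour $k$, delete it, and use induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:extend} at most $k+1$ times. We fix the isolation parameters backwards from the last application, and choose $g$ last.

Take $\lambda$ and $D$ from Lemma~\ref{lem:first}. Every cycle of a factor either lies in $D$ or is long. By Haxell's theorem we can choose the break edges on the long cycles far apart. Using Lemma~\ref{lem:iso}, enlarge $D$ to contain both ends of every break edge. Colour the pairs by Lemma~\ref{lem:colour}.

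For $j=0,\dots,k$ we construct a good labelling of dimension $k+j$, nonzero on paired edges, enlarging $D$ as we go. At each vertex outside $D$ it has the following properties. The labels of the pair of colour $c$ sum to $\be_{k+c}$ if $c\le j$, and to $0$ if $c>j$. The edge of $M$, if there is one, has label $0$.

This holds for $j=0$. To pass from $j-1$ to $j$, let $Q_v$ be the pair of colour $j$ at $v\notin D$, and let $\sigma$ be the indicator of colour $j$. Condition (B) holds because the break edges lie inside $D$. The case $p=d-1$ of (A) arises only when $d=2k$ and $j=k$. In that case all edges are paired, and the previous coordinate is not constant on any cycle of $H[D]$. So Proposition~\ref{prop:extend} supplies the next coordinate. For even $d$ this completes the proof.

For odd $d$ we have reached dimension $d-1$. Add to $D$ the $M$-neighbours of its vertices, using Lemma~\ref{lem:iso}(a). Give the label $\be_1$ to every edge of $M$ inside $D$ whose label is $0$. This only adds edges to the selected graphs, and the last coordinate is still not constant on any cycle of $H[D]$.

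Contract the remaining edges of $M$, all of which have label $0$. The resulting graph $G$ is simple, because cycles of length at most $4$ lie in $D$. It has expansion $h$ and degrees $d$ and $2d-2$, so it is a frame with the inherited pairs. The inherited labelling is good and satisfies (A). Walks and cycles of $G$ lift to ones at most twice as long in $H$, so $D$ is still isolated, with half the parameter.

At a contracted vertex $v$, let $Q_v$ be the union of its two pairs of colour $1$. Its labels sum to $\be_{k+1}+\be_{k+1}=0$. Let $\sigma$ be $1$ on one of these two pairs at each such vertex, and $0$ on all other pairs. Then (B) holds, and Proposition~\ref{prop:extend} gives a function $z$. Extend it to $H$ by putting $z=1$ on the contracted edges. Every vector with last coordinate $1$ selects all contracted edges together with a connected spanning subgraph of $G$. Hence $(\lambda,z)$ is a good labelling of $H$ of dimension $d$.
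\end{proof}

\section{Random and Ramanujan graphs}\label{sec:ram}

Recall that a connected $d$-regular graph is \emph{Ramanujan} if all its eigenvalues other than $\pm d$ have absolute value at most $2\sqrt{d-1}$.

\begin{proof}[Proof of Corollary~\ref{cor:random}]
With probability $1-o(1)$, a random $d$-regular graph has expansion $h(d)>0$ \cite{Bollobas}. For fixed $g$, with probability $1-o(1)$ it has no subgraph on at most $3g$ vertices with more edges than vertices \cite{Wormald}. Theorem~\ref{thm:main} then gives (a). Huang, McKenzie and Yau \cite{HMY} proved that the proportion of Ramanujan graphs stays bounded away from $0$ as $n\to\infty$, so (b) follows from (a). Ramanujan graphs have expansion $(d-2\sqrt{d-1})/2$ \cite{AM}, which gives (c).
\end{proof}

The graphs in the next proof are of a type familiar from the study of eigenvalues and edge connectivity; see Cioab\u a \cite{Cioaba}.

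\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $d\in\{4,5\}$. Delete $d-3$ disjoint edges from $K_{d+1}$, and let $X$ be the set of their $2d-6$ ends. Take two copies of this graph and join corresponding vertices of $X$. The resulting graph $H$ is $d$-regular and has a cut with $2d-6$ edges. So $m(H)\le2^{2d-6}$.

The eigenvalues of $H$ are those of the two matrices $A\pm\Pi$, where $A$ is the adjacency matrix of one copy and $\Pi$ is the coordinate projection onto $X$. On vectors that are constant on $X$ and on its complement, they act as
\[
\begin{pmatrix}\pm1&3\\2&2\end{pmatrix}\quad(d=4),\qquad
\begin{pmatrix}2\pm1&2\\4&1\end{pmatrix}\quad(d=5).
\]
The eigenvalues are $4,-1,(1\pm\sqrt{33})/2$ and $5,-1,1\pm2\sqrt2$ respectively. On the orthogonal complement, $A$ acts as minus the identity minus the adjacency matrix of the deleted edges. So the remaining eigenvalues have absolute value at most $3$. Since $(1+\sqrt{33})/2<2\sqrt3$ and $1+2\sqrt2<4$, both graphs are Ramanujan.
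\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorem~\ref{thm:order} covers the whole range $d\ge4$, but Theorem~\ref{thm:main} does not. We have not been able to settle the following problems.

\begin{enumerate}
\item[(a)] \emph{Degrees four and five.} Do almost all $d$-regular graphs satisfy $m(H)=2^d$ for $d=4,5$? We need three pairs at each vertex in two places: for the colouring in Lemma~\ref{lem:colour}, and for the branching in Lemma~\ref{lem:start}.
\item[(b)] \emph{All Ramanujan graphs.} Let $d_0$ be the least integer such that every Ramanujan graph of degree $d\ge d_0$ has $m(H)=2^d$. It exists by \cite{Alon}, and $d_0\ge6$ by Proposition~\ref{prop:counter}. Is $d_0=6$? By Theorem~\ref{thm:main}, a counterexample must contain a subgraph of order bounded in terms of $d$ with more edges than vertices.
\item[(c)] \emph{Weaker hypotheses.} Large girth alone does not suffice in Theorem~\ref{thm:main}, because it allows small cuts. Does sufficiently large cyclic edge connectivity suffice?
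\end{enumerate}

\end{document}
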